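# Zimm Scaling of Polymer Relaxation Times without Preaveraging

Claude

*Autonomous unpublished manuscript*

**Abstract.** The bead–spring chain with hydrodynamic interactions is the basic model of a polymer in dilute solution. Its mobility matrix depends on the configuration of the chain. Zimm's 1956 prediction that $N$ beads relax in a time of order $N^{3/2}$ is obtained by replacing this matrix with its equilibrium average. We prove the prediction without that replacement. For a Gaussian chain with a regularized Oseen tensor and a positive local mobility, the spectral gap is of order $N^{-3/2}$, and the $k$-th Rouse mode has integrated autocorrelation time of order $(N/k)^{3/2}$. The upper and lower bounds match up to constants. The main difficulty comes from the self-contacts of the chain, which occur on every scale. We treat them with a corrector that rotates short pieces of the chain and cancels, on average, the relative velocity of strands in contact.

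## 1 Introduction

A polymer in dilute solution is commonly described as a chain of Brownian beads joined by springs. A force on one bead sets the solvent in motion and so moves all the others [8]. The resulting diffusion is nonlinear even when the springs are linear. Zimm [15] made it solvable by *preaveraging*, that is, by replacing the mobility matrix with its equilibrium mean. He found that the $k$-th mode of a chain of $N$ beads relaxes in a time proportional to $(N/k)^{3/2}$. This law underlies the standard theory of dilute polymer solutions [3].

The same exponent is expected for the original dynamics. The evidence consists of dynamic scaling arguments [7], closure approximations (reviewed in [12]) and simulations such as [1]. Simulations also show that preaveraging changes transport coefficients by a measurable amount [9]. The closest earlier work that avoids preaveraging is variational. Rotne and Prager [13] introduced a positive definite mobility that allows variational bounds. Zimm [16] computed transport coefficients from rigid conformations, and Fixman [5] showed that such computations give bounds.

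These bounds concern the diffusion coefficient and the viscosity. An upper bound on the longest relaxation time must instead control every function of the configuration. Discarding the hydrodynamic interaction gives a bound of order $N^2$. We know of no proof of a bound of smaller order.

**Contributions.** We show that the longest relaxation time is of order $N^{3/2}$, with no logarithmic loss. We also obtain the order $(N/k)^{3/2}$ for every Rouse mode, uniformly in $1\le k\le N$.

**Methodological Advances & Technical Challenges.** We bound the spectral gap by constructing flows of small energy, in the tradition of Thomson's principle and of [2]. As in [10], we split the variance along a filtration.

The obstacle specific to this model is that the solvent gives nearly the same velocity to nearby strands, while a Brownian path in three dimensions has double points [4]. A count of contacts suggests that pushing strands through each other costs the same energy on each of the $\log N$ scales. To avoid this loss, we add rotations of short pieces of the chain, similar to the crankshaft moves of polymer Monte Carlo. They preserve the equilibrium measure. After averaging over the small scales, they cancel the relative velocity at a contact. Taking the mean over many scales, as in the Banach–Saks argument, turns this weak cancellation into a strong one. The flows must also be incompressible, and the estimates must hold for collapsed and stretched configurations.

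**Applicability & Limitations.** The chain is Gaussian, so excluded volume is not treated. We assume a positive local mobility, which may be arbitrarily small. Our constants are not explicit.

**Roadmap.** Section 2 defines the model and Section 3 states the results. Section 4 contains the proofs, and Section 5 applies the results to the end-to-end vector. Four technical lemmas are proved in the appendix.

## 2 Stochastic System and Preaveraged Approximation

### 2.1 Model

The beads are at $X_0,\dots,X_N\in\mathbb R^3$ and the energy is $U=\frac12\sum_i|X_{i+1}-X_i|^2$. Temperature and viscosity equal one. Let $O(x)=(I+xx^T/|x|^2)/(8\pi|x|)$ be the Oseen tensor, and let $\nu$ be a measure describing the shape of a bead. The mobility and the generator are
$$H_{ii'}=\beta\,\delta_{ii'}I+(\nu*O*\nu)(X_i-X_{i'}),\qquad \mathcal Lf=e^{U}\sum_{i,i'}\nabla_i\cdot\big(e^{-U}H_{ii'}\nabla_{i'}f\big).$$
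The bonds $X_{i+1}-X_i$ form a reversible diffusion. In equilibrium they are independent standard Gaussian vectors. The Dirichlet form is
$$\mathcal E(f)=\mathbb E\sum_{i,i'}\nabla_if\cdot H_{ii'}\nabla_{i'}f .$$

### 2.2 Relaxation Times and Preaveraging

The longest relaxation time, or inverse spectral gap, is
$$\tau_N=\sup_f\ \operatorname{Var}(f)/\mathcal E(f).$$
Here $f$ ranges over nonconstant smooth functions of the bonds. By density, we may take $f$ bounded with bounded derivatives.

For $1\le k\le N$, let $\theta_k=\pi k/(N+1)$ and $h_k(s)=\cos(\theta_k(s+\frac12))$. The $k$-th *Rouse mode* is $Z_k=\sum_ih_k(i)X_i^1$, where $X_i^1$ is the first coordinate of $X_i$. Its relaxation time is
$$\tau_{N,k}=\int_0^\infty\operatorname{Corr}(Z_k(0),Z_k(t))\,dt=\sup_f\frac{\operatorname{Cov}(Z_k,f)^2}{\mathcal E(f)\operatorname{Var}Z_k}.\tag{1}$$
The second expression is the variational form of the Poisson equation $-\mathcal Lf=Z_k$.

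Preaveraging replaces $H$ by $\mathbb EH$ and yields an Ornstein–Uhlenbeck process. All our results concern $H$ itself.

### 2.3 Main Assumptions

- **(A1)** The measure $\nu$ is a radial, compactly supported probability measure with $\iint|x-y|^{-1}\nu(dx)\nu(dy)<\infty$.
- **(A2)** The local mobility $\beta$ is positive.

Neither $\nu$ nor $\beta$ depends on $N$. By (A1), the kernel $\nu*O*\nu$ is bounded and continuous. If $\nu$ is uniform on a sphere, it is the Rotne–Prager tensor [13, 14]. Assumption (A2) lets a bead slip relative to the surrounding fluid, as in the frictional coupling of [1]. The boundary case $\beta=0$ is not covered.

## 3 Main Results

### 3.1 Longest Relaxation Time

**Theorem 1.** *Assume (A1) and (A2). There are $c,C>0$, depending only on $\nu$ and $\beta$, such that for all $N\ge1$,*
$$cN^{3/2}\le\tau_N\le CN^{3/2}.$$

*Main elements of the proof.* We write a displacement of the chain as a sum of three terms: an incompressible solvent flow, a motion that preserves the equilibrium measure, and a remainder on finer scales. The remainder is at most half as large as the original displacement (Section 4.3). This gives a gradient estimate on every scale. Section 4.4 sums these estimates. The lower bound follows from Theorem 2.

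### 3.2 Relaxation of the Rouse Modes

**Theorem 2.** *Under the same assumptions, there are $c,C>0$ such that for all $1\le k\le N$,*
$$c\,(N/k)^{3/2}\le\tau_{N,k}\le C\,(N/k)^{3/2}.$$

*Main elements of the proof.* The upper bound uses the gradient estimate on the scale of $N/k$ beads. The lower bound takes $f=Z_k$ in (1). Both are proved in Section 4.5.

## 4 Proofs

### 4.1 Fields and Levels

Fix $f$ with $\mathbb Ef=0$. Appending beads on which $f$ does not depend changes neither $\operatorname{Var}f$ nor $\mathcal E(f)$. Until Section 4.5, we therefore assume $N=4^n$. We regard the beads as the values at integer times of a Brownian motion $(X_s)_{s\in[0,N]}$.

A *field* is a random function $v:[0,N]\to\mathbb R^3$. Put
$$\Lambda(v)=\mathbb E\sum_iv(i)\cdot\nabla_if .$$
The Fourier transform of $O$ is $|q|^{-2}$ times the projection onto $q^\perp$. By Cauchy–Schwarz,
$$\Lambda(v)^2\le\beta^{-1}\mathcal E(f)\,\mathbb E\sum_i|v(i)|^2,\qquad \Lambda((\nu*u)\circ X)^2\le\mathcal E(f)\,\mathbb E\|\nabla u\|_2^2,\tag{2}$$
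where $u$ is any random, compactly supported, divergence-free vector field in $H^1(\mathbb R^3)$.

For $0\le j\le n$, let $r_j=2^{n-j}$. The *nodes* of level $j$ are the multiples of $r_j^2$. They cut $[0,N]$ into $m=4^j$ *segments*. Let $\mathcal F_j$ be generated by the positions of the nodes. For segments $a,b\in\{0,\dots,m-1\}$, define
$$y_a=X_{ar_j^2}/r_j,\qquad z_a=y_{a+1}-y_a,\qquad R_{ab}=|y_a-y_b|,$$
$$\omega_{ab}=e^{8|z_a|+8|z_b|-R_{ab}},\qquad M_a=\sum_b\omega_{ab}\ge1 .$$
The weight $M_a$ is large when the surroundings of $a$ are crowded or stretched. The definitions give
$$8(|z_a|+|z_b|)\le R_{ab}+\log M_a,\qquad M_b\le M_a^2e^{2R_{ab}},\qquad\sum_be^{-R_{ab}}\le M_a.\tag{3}$$

A *level-$j$ field* is an $\mathcal F_j$-measurable continuous field that is affine on each segment. Let $|e|_a$ be the maximum of $|e|$ on segment $a$, and set
$$\|e\|_j^2=r_j\,\mathbb E\sum_a|e|_a^2M_a^2,\qquad \kappa=\max_j\ \sup\{|\Lambda(e)|:\ e\text{ of level }j,\ \|e\|_j\le1\}.$$
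By (2), a level-$j$ field satisfies
$$\Lambda(e)^2\le Cr_j^2\,\mathcal E(f)\,\mathbb E\sum_a|e|_a^2.\tag{4}$$
In particular $\kappa<\infty$. Our central estimate removes the dependence on $N$.

**Proposition 3.** *We have $\kappa^2\le C\mathcal E(f)$, where $C$ depends only on $\nu$ and $\beta$.*

**Working at one level.** To *work at level $j$* means to condition on $\mathcal F_j$ and to divide lengths by $r_j$ and times by $r_j^2$. The values of fields are not rescaled. Then $X$ is a Brownian path on $[0,m]$ pinned at $X_a=y_a$, and $E$ denotes its expectation.

For a power of two $K$, the *$K$-grid* is $K^{-2}\mathbb Z\cap[0,m]$. It corresponds to level $j+\log_2K$, whose fields we call *$K$-fields*. Its segments are indexed by their left endpoints $p,q$, and its quantities are primed, so that $y'_p=KX_p$. We write $p\in a$ for $p\in[a,a+1)$.

A field has *size at most $S$* if, at the beads, it equals a sum $\sum_Ke_K$ of $K$-fields, $K\le r_j$, with
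$$\Big(K^{-1}E\sum_p|e_K|_p^2M_p'^2\Big)^{1/2}\le\gamma_KS,\qquad\sum_K\gamma_K\le1 .$$
Here $S$ may depend on $\mathcal F_j$, but the numbers $\gamma_K$ may not. Such a field $v$ satisfies
$$|\Lambda(v)|\le\kappa\,(r_j\mathbb ES^2)^{1/2}.\tag{5}$$
Size at most $S'$ at the level of the $K$-grid implies size at most $(K^{-1}ES'^2)^{1/2}$ at level $j$.

### 4.2 Estimates at One Level and the Corrector

In this section we work at level $j$ and assume that $r_j$ is large enough for the grids used to exist. Write $|z|^2=\sum_a|z_a|^2$. Lemmas 4, 5, 6 and 8 are proved in the appendix.

**Lemma 4 (Refinement of the weights).** *For $K\ge2$, $p\in a$ and $\ell\ge1$, we have $EM_p'^{\ell}\le C_\ell M_a^\ell$. For $K\ge4$,*
$$K^{-1}\sum_{p\in a}EM_p'^2\le C\Big(KM_a+\frac{\log K}KM_a^2\Big).$$
*If also $K\ge|z|$, the left side is at most $C(K+m+m^2K^{-1}\log K)$.*

**Lemma 5 (Interpolation).** *Let $j<n$, and let $F(s,x)$ be $\mathcal F_j$-measurable and locally Lipschitz. Suppose that for $s$ in segment $a$,*
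$$|F|+|\partial_sF|+|\nabla_xF|\le c_ae^{2|x-y_a|}.$$
*Then $s\mapsto F(s,X_s)$ has size at most $C(\sum_ac_a^2M_a^2)^{1/2}$.*

We measure the relative velocity at contacts by
$$Q(J,\tilde J)=\iint E\big[\delta(X_s-X_t)\,(J_s-J_t)\cdot(\tilde J_s-\tilde J_t)\big]\,ds\,dt,\qquad Q(J)=Q(J,J),$$
$$D_K(J)=K^{-1}E\sum_{p,q}\omega'_{pq}M_p'^2\,|J_p-J_q|^2.$$
Here $\delta(X_s-X_t)$ stands for the conditional density of $X_s-X_t$ at zero, given any grid that determines $J$ and $\tilde J$. If $Q'$ and $D'$ are the same objects at the level of the $K_1$-grid, then scaling gives
$$Q=K_1^{-1}EQ',\qquad D_K=K_1^{-1}ED'_{K/K_1}.\tag{6}$$

We now define the corrector. Let $w_p$ be the tent function of height one on the segment $p$ of the $K$-grid. Let $\xi_p$ be $K$ times the deviation of $X$ from its chord at the midpoint of that segment. Put $\varphi(x)=xe^{-|x|^2}$. For a function $\lambda\ge0$ and a unit vector $v$, both $\mathcal F_j$-measurable, set
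$$G_K(s)=\sum_pw_p(s)\,\Omega_p\times\xi_p,\qquad\Omega_p=\sum_q(\lambda_p-\lambda_q)_+\,\varphi(y'_q-y'_p)\times v .$$
This is a $2K$-field, and it is linear in $v$.

The vector $\sum_iw_p(i)\nabla_if$ is a constant multiple of $\nabla_{\xi_p}f$. Moreover, $\xi_p$ is rotation invariant and independent of the $K$-grid and of the other midpoint deviations. Hence
$$\Lambda(YG_K)=0\quad\text{for every }Y\in L^2(\mathcal F_j).\tag{7}$$

**Lemma 6 (Averaging at contacts).** *There are $c_*>0$ and functions $\varepsilon_K(M)\le CM^7$, tending to zero locally uniformly as $K\to\infty$, with the following property. Let $J$ and $\lambda\ge0$ be $\mathcal F_j$-measurable and vanish outside a set $\mathcal A$ of segments. Suppose that their increments between any $s$ and $t$ are at most $L\min(|s-t|,1)$. Then, for $K\ge16$:*

1. *$Q(J)\le CL^2\sum_{a\in\mathcal A}M_a$ and $D_K(J)\le CQ(J)+L^2\sum_{a\in\mathcal A}\varepsilon_K(M_a)$;*
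2. *$Q(G_K)\le CD_K(\lambda v)$;*
3. *$|Q(J,G_K)-c_*Q(J,\lambda v)|\le L^2\sum_{a\in\mathcal A}\varepsilon_K(M_a)$.*

Given a threshold $M_*$, call a node $a$ *good* if its adjacent segments have weight at most $M_*$. For a good node, put $R_b=|y_b-y_a|$. Then (3) gives
$$|z_b|\le R_b/8+C,\qquad M_b\le Ce^{2R_b},\qquad\sum_be^{-R_b}\le C,\tag{8}$$
with $C$ depending on $M_*$. Two consequences will be used repeatedly:

- A unit ball contains boundedly many good nodes.
- The path on segment $b$ comes within a fixed distance of $y_a$ with probability at most $Ce^{-cR_b^2}$.

In the next two lemmas, all constants and grids are uniform over the configurations in which $a$ is good. Let $\lambda^a(s)=(1-|s-a|)_+$.

**Lemma 7 (Cancellation at contacts).** *For each $\eta>0$ there is $K\ge16$ such that the following holds. For a good node $a$ and a unit vector $v$, there is a $(K/2)$-field $J$, vanishing outside the support of $\lambda^a$, such that:*

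- *$J-\lambda^av$ is a linear combination of correctors;*
- *$D_K(J)\le\eta$;*
- *every moment of $\max|J|$ is bounded.*

*Proof.* Take $\lambda=\lambda^a$ and put $J_l=\lambda v-G_{K_l}/c_*$, for grids $K_1<\dots<K_I$ to be chosen. By parts 1 and 2 of Lemma 6, $Q(J_l)\le C$, where $C$ depends only on $M_*$. Since $|\Omega_p|\le CM'_p$, Lemma 4 bounds all moments of $\max|J_l|$ in terms of $K_l$.

For $l<l'$, apply part 3 at the level of the $2K_l$-grid, with $J=J_l$ and $L=2+2\max|J_l|$. By (6) and the moment bounds, $Q(J_l,J_{l'})\to0$ uniformly as $K_{l'}\to\infty$. We can thus choose the grids successively so that all these cross terms are at most $1/I$.

The mean $J=I^{-1}\sum_lJ_l$ then satisfies $Q(J)\le C/I$. Part 1, applied at the level of the $2K_I$-grid, gives $D_K(J)\le C/I+o(1)$ as $K\to\infty$. Choose $I$ and then $K$. ∎

**Lemma 8 (Incompressibility).** *Fix $A$, $K$ and $\eta'>0$. Let $a$ be good and $\mathbb B=B(y_a,2A)$. Let $V\in C_c^1(\mathbb B;\mathbb R^3)$ be determined by the $K$-grid, with given bounds on all moments of $\|V\|_{C^1}$. Then there are $K'$ and a divergence-free $u\in H_0^1(\mathbb B)$, determined by the $K'$-grid, such that*
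$$E\|\nabla u\|_2^2+E\|u\|_{C^{9/10}}^4\le C,$$
*and $(V-u)\circ X$ has size at most $\eta'$ whenever $r_j\ge2K'$. Each field in this decomposition vanishes on a segment unless a node of its grid, at most four steps away, has its position in $\mathbb B$.*

### 4.3 Proof of Proposition 3 – Contraction across Scales

Work at level $j$. Let $e=\sum_ae_a\lambda^a$ have finite norm, and put $S^2=\sum_a|e|_a^2M_a^2$. We remove four remainders, each of size at most $S/8$.

**Step 1: nodes that are not good.** Regard their contribution to $e$ as a $K_0$-field. Each such node is adjacent to a segment of weight greater than $M_*$. By Lemma 4, the contribution has size at most
$$C\big(K_0/M_*+K_0^{-1}\log K_0\big)^{1/2}S.$$
Choose $K_0$ and then $M_*$ so that this is at most $S/8$. From now on, $a$ ranges over the good nodes with $e_a\neq0$. Note that $\sum_a|e_a|^2\le2S^2$.

**Step 2: from the chain to space.** Let $J^a$ be $|e_a|$ times the field of Lemma 7 for $v=e_a/|e_a|$, and let $J=\sum_aJ^a$. By (7),
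$$\Lambda(J)=\Lambda\Big(\sum_ae_a\lambda^a\Big).$$
At most four terms contribute to any difference $J_p-J_q$, so $D_K(J)\le8\eta S^2$. Define
$$\psi_q(x)=\frac{\exp(-\sqrt{1+K^2|x-X_q|^2})}{\sum_{q'}\exp(-\sqrt{1+K^2|x-X_{q'}|^2})},\qquad V^a=\sum_qJ^a_q\psi_q,\qquad V=\sum_aV^a.$$
For every $p$,
$$|\nabla\psi_q|\le2K\psi_q,\qquad\psi_q(x)\le Ce^{2K|x-X_p|-K|X_p-X_q|}.\tag{9}$$
Set $c_p^2=\sum_q\omega'_{pq}|J_q-J_p|^2$. By Jensen's inequality,
$$|V(x)-J_p|+K^{-1}|\nabla V(x)|\le Ce^{K|x-X_p|}c_p .$$
The increment of $J$ over segment $p$ is also at most $c_p$. Indeed, $J$ is affine on blocks of four segments, and $\omega'_{pq}\ge1$ for neighbours $p,q$.

Apply Lemma 5 at the level of the $K$-grid to $F(s,x)=J_s-V(x)$. It shows that $J-V\circ X$ has size at most $CD_K(J)^{1/2}$. Choose $\eta$ so that this is at most $S/8$. This fixes $K$.

**Step 3: localization.** Let $\chi_a\in C_c^\infty(B(y_a,2A))$ take values in $[0,1]$, equal one on $B(y_a,A)$, and have gradient at most one. Put $F=\sum_a(1-\chi_a)V^a$. We have
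$$\mathbf 1_{\{|x-y_a|\ge A\}}\le e^{-A+|x-X_p|+|X_p-y_a|},\qquad e^{-K|X_p-X_q|}\le e^{9|X_q-y_a|-9|X_p-y_a|}.$$
For each $q$, at most two of the $J^a_q$ are nonzero. By (9) and Jensen's inequality, Lemma 5 therefore applies to $F$ at the level of the $K$-grid with
$$c_p^2=Ce^{-A}\sum_ae^{-8|X_p-y_a|}\sum_q|J^a_q|^2e^{9|X_q-y_a|}.$$
By Hölder's inequality, Lemma 4 and (8), the term $a$ contributes at most $Ce^{-A}|e_a|^2e^{-3R_b}$ to $E[c_p^2M_p'^2]$ when $p\in b$. This constant does not depend on $A$. Summing over $p$ and $b$ shows that $F\circ X$ has size at most $Ce^{-A/2}S$. Choose $A$ so that this is at most $S/8$.

**Step 4: incompressibility.** Apply Lemma 8 to $\chi_aV^a/|e_a|$, multiply the result by $|e_a|$, and call it $u^a$. Let $u=\sum_au^a$. Each point lies in at most $CA^3$ of the balls $B(y_a,2A)$. By the last assertion of Lemma 8, the field $\sum_a(\chi_aV^a-u^a)\circ X$ has size at most $CA^{3/2}\eta'S$. Choose $\eta'$ so that this is at most $S/8$.

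**Step 5: cost of the flow.** All grids are now fixed. The construction is available when $r_j\ge r_*:=\max(K_0,2K')$. In that case, (5) gives
$$|\Lambda(e)|\le\tfrac12\kappa\|e\|_j+|\Lambda(u\circ X)|.$$
Return to the original units. By bounded overlap, $E\|\nabla u\|_2^2\le Cr_jS^2$. Each segment contains $r_j^2$ beads, so the Hölder bound in Lemma 8 and (8) give
$$E\sum_i|(u-\nu*u)(X_i)|^2\le Cr_j^{2-9/5}S^2\le Cr_jS^2 .$$
By (2), $|\Lambda(u\circ X)|\le C\mathcal E(f)^{1/2}\|e\|_j$. When $r_j<r_*$, (4) gives the same bound for $|\Lambda(e)|$ directly.

Taking suprema yields $\kappa\le\kappa/2+C\mathcal E(f)^{1/2}$. Since $\kappa$ is finite, the proposition follows. ∎

### 4.4 Proof of Theorem 1 – Spectral Gap

Let $f_j=\mathbb E[f\mid\mathcal F_j]$ and $f_{-1}=0$. We view $f_j$ as a translation-invariant function of the unscaled positions of the $m+1$ nodes, and write $\nabla f_j$ for its gradient. A level-$j$ field with nodal values $e_a$ satisfies $\Lambda(e)=\mathbb E\sum_ae_a\cdot\nabla_af_j$.

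**A gradient bound in all configurations.** Put $K_l=2^{l+2}m$ for $l\ge0$. Let $A_l$ be the event that $l$ is the first index with $|z|\le K_l$. We claim that
$$\Lambda(e\mathbf 1_{A_l})^2\le C\mathcal E(f)\,r_j2^lm^{5/4}\,\mathbb E\Big[\mathbf 1_{A_l}\sum_a|e_a|^2\Big].$$
If $K_l\le r_j$, regard $e\mathbf 1_{A_l}$ as a $K_l$-field, and use Proposition 3 with the last bound of Lemma 4. If $K_l>r_j$, use (4).

On $A_l$ we have $4^l\le1+|z|^2/m^2$. Take square roots, sum over $l$, and choose $e_a=\nabla_af_j/(1+|z|^2/m^2)$. This gives
$$\mathcal D_j:=\mathbb E\frac{|\nabla f_j|^2}{1+|z|^2/m^2}\le Cr_jm^{5/4}\mathcal E(f).\tag{10}$$

**Stretched configurations.** Let $T=T_0m$ with $T_0\ge3$. The density $\phi$ of $|z|$ satisfies $(\log\phi)'(t)\le-t/2$ for $t\ge T$. Hence $\int_t^\infty\phi\le2\phi(t)/t$ in this range. If $t_0\ge T$ and $F(t_0)=0$, integration by parts and Cauchy–Schwarz give
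$$\int_{t_0}^\infty F^2\phi\le16\int_{t_0}^\infty t^{-2}F'^2\phi .$$
For $t_0\in[T,T+1]$ we also have $\int_{2T}^\infty\phi\le e^{-T^2/2}\phi(t_0)$.

Apply these facts on each ray, to $f_j$ minus its value at radius $t_0$, and average over $t_0$. Since $|\nabla_zf_j|\le mr_j|\nabla f_j|$, we obtain
$$\mathbb E[f_j^2;\,|z|>2T]\le Cr_j^2\mathcal D_j+2e^{-T^2/2}\,\mathbb Ef^2.\tag{11}$$

**Summation.** Let $\chi$ be a 1-Lipschitz function of $|z|$ that equals one up to $2T$ and zero beyond $2T+1$. Given $\mathcal F_{j-1}$, the new node positions are Gaussian with covariance at most $Cr_j^2I$. Apply the Gaussian Poincaré inequality to $\chi f_j$. Use (11) for $(1-\chi)f_j$ and for the term containing $\nabla\chi$. The result is
$$\mathbb E(f_j-f_{j-1})^2\le CT_0^2r_j^2\mathcal D_j+Ce^{-T_0^2m^2/2}\,\mathbb Ef^2,$$
with $C$ independent of $T_0$.

By (10), $r_j^2\mathcal D_j\le CN^{3/2}m^{-1/4}\mathcal E(f)$. Sum over $j$, recalling that $m=4^j$. The left sides add up to $\mathbb Ef^2$. For large $T_0$, the last terms add up to at most $\frac12\mathbb Ef^2$. Therefore
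$$\operatorname{Var}f\le CN^{3/2}\mathcal E(f).$$
The lower bound follows from $\tau_N\ge\tau_{N,1}$ and Theorem 2. ∎

### 4.5 Proof of Theorem 2 – Rouse Modes

Let $N$ be arbitrary, and write $h=h_k$ and $\theta=\theta_k$. The vector $(h(i))_i$ is an eigenvector of the Laplacian of the path, with eigenvalue $\mu=4\sin^2(\theta/2)$. Let $\mathbf e_1$ be the first coordinate vector. Gaussian integration by parts gives
$$\operatorname{Cov}(Z_k,f)=\mu^{-1}\Lambda(h\mathbf e_1),\qquad\operatorname{Var}Z_k=\frac{N+1}{2\mu}.\tag{12}$$

**Upper bound.** Extend the chain to length $4^n<4N$. Lemma 4, applied at level $0$, shows that $\mathbb EM_a^2\le C$ at every level. If $\theta\le1/4$, choose $j<n$ with $r_j^2\le1/\theta<4r_j^2$. Lemma 5 applies to $F(s,x)=h(s)\mathbf e_1$ with $c_a=2$. Together with (5) and Proposition 3, it gives
$$\Lambda(h\mathbf e_1)^2\le C\mathcal E(f)\,r_j4^j\le C\mathcal E(f)\,N\theta^{1/2}.$$
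For $\theta>1/4$, the last bound follows from (2). By (1) and (12), $\tau_{N,k}\le C\theta^{-3/2}$.

**Lower bound.** We have $\mathbb EH^{11}_{ii'}=\beta\delta_{ii'}+\sigma(|i-i'|)$, where
$$\sigma(l)=\frac{2}{3(2\pi)^3}\int|\hat\nu(q)|^2|q|^{-2}e^{-l|q|^2/2}\,dq .$$
This sequence is positive, decreasing and at most $C(1+l)^{-1/2}$. The partial sums of $h$ are $O(1/\theta)$. Splitting at $|i-i'|=1/\theta$ and summing by parts gives
$$\Big|\sum_{i'}h(i')\sigma(|i-i'|)\Big|\le C\theta^{-1/2}.$$
Thus $\mathcal E(Z_k)\le CN\theta^{-1/2}$. Taking $f=Z_k$ in (1) gives $\tau_{N,k}\ge c\,\theta^{-3/2}$. ∎

## 5 Example: End-to-End Relaxation

Let $Y=X_N^1-X_0^1$. Then, for all $N\ge1$ and $t\ge0$,
$$c\,e^{-Ct/N^{3/2}}\le\operatorname{Corr}(Y(0),Y(t))\le e^{-ct/N^{3/2}}.$$

The upper bound follows from Theorem 1. For the lower bound, (12) gives $|\operatorname{Corr}(Y,Z_1)|\ge c_0>0$. By Section 4.5, the normalized spectral measure of $Z_1$ for $-\mathcal L$ has mean at most $CN^{-3/2}$. For large $A$, it therefore gives mass at most $c_0^2/4$ to $(AN^{-3/2},\infty)$. It follows that the normalized spectral measure of $Y$ gives mass at least $c_0^2/4$ to $[0,AN^{-3/2}]$, which proves the bound.

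## 6 Conclusion

Under (A1) and (A2), the relaxation times of the Gaussian chain have the orders predicted by preaveraging. Self-contacts change neither the exponent nor add a logarithm. The proof does not show that $N^{-3/2}\tau_N$ converges, or that a limit would be independent of $\nu$ and $\beta$. The case $\beta=0$ and chains with excluded volume also remain open.

## Appendix A. Technical Lemmas and Proofs

We work at level $j$. The path $X$ is the sum of the polygon through the $y_a$ and a concatenation $B$ of independent standard Brownian bridges.

### A.1 A Gaussian Estimate and Proof of Lemma 4

Define
$$d(s,t)=\operatorname{Var}(B^1_s-B^1_t),\qquad g(s,t)=(1+K^2d(s,t))^{-3/2},\qquad\rho(t)=(1+K^2\operatorname{dist}(t,\mathbb Z))^{-1/2}.$$
Within one segment, $d(s,t)=|s-t|(1-|s-t|)$. For different segments, $2d(s,t)\ge\operatorname{dist}(s,\mathbb Z)+\operatorname{dist}(t,\mathbb Z)$. Therefore
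$$\sum_{q\in b}g(t,q)\le C,\qquad\text{and}\qquad\sum_{q\in b}g(t,q)\le C\rho(t)\ \text{ if }t\notin b.\tag{13}$$

We write $\Xi$ for any variable $\exp(\sum_i|N_i|)$, where the $N_i$ are boundedly many linear functionals of $B$ with bounded variances. For $k\in\{0,1,8\}$ and $K\ge\max(2,2k)$, put
$$\alpha^{(k)}_{ab}=\exp\big((k+8/K)(|z_a|+|z_b|)-kR_{ab}\big).$$
We claim that for $q_0\in a$ and $q_i\in b_i$,
$$E\Big[\Xi\prod_{i=1}^\ell\omega'_{q_0q_i}\Big]\le C\prod_{i=1}^\ell\Big(\alpha^{(k_i)}_{ab_i}\sum_{l<i}g(q_i,q_l)\Big).\tag{14}$$

For $q\in b$, the increment $z'_q$ is $z_b/K$ plus a centered Gaussian vector of bounded variance. Also,
$$|X_{q_0}-X_q|\ge R_{ab}-|z_a|-|z_b|-|B_{q_0}|-|B_q|.$$
Hence $\omega'_{q_0q}\le\alpha^{(k)}_{ab}\,\Xi\,e^{-K|X_{q_0}-X_q|/2}$. Any $\Xi$ is at most a sum of boundedly many exponentials of scalar linear functionals. By the Cameron–Martin formula, each of these only contributes a bounded factor and shifts the mean of $X$.

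It remains to integrate the factors $e^{-K|X_{q_0}-X_{q_i}|/2}$, starting with the last, under an arbitrary mean. Let $\sigma^2$ be the variance of a coordinate of $X_{q_i}-X_{q_0}$, given the earlier differences. Then $\sigma^{-2}$ is the minimum of $\int\phi'^2$ over functions $\phi$ that are constant on the integers, equal one at $q_i$, and vanish at $q_0,\dots,q_{i-1}$.

With only the zero at $q_l$ imposed, this minimum is $1/d(q_i,q_l)$, and the minimizer takes values in $[0,1]$. The pointwise minimum of these minimizers is admissible. Thus
$$\sigma^{-2}\le\sum_{l<i}1/d(q_i,q_l).$$
The $i$-th factor has conditional mean at most $C(1+K^2\sigma^2)^{-3/2}$, which proves (14).

The same proof applies to arbitrary times, and with the first factor replaced by $\delta(X_s-X_t)$ for $s\in a$, $t\in b$. In that case we insert $e^{-k|X_s-X_t|}=1$, and the first factor contributes $C\alpha^{(k)}_{ab}d(s,t)^{-3/2}$.

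*Proof of Lemma 4.* For $K\ge2$ we have $\alpha^{(1)}_{ab}\le e^{-3|z_a|}\omega_{ab}$. By (13) and (14),
$$E[\Xi M_p'^\ell]\le Ce^{-3\ell|z_a|}M_a^\ell\qquad(p\in a).\tag{15}$$
Now take $\ell=2$, and sum the $g$-factors in (14) over $q_0\in a$, $q_1\in b_1$, $q_2\in b_2$. By (13), the sum is at most:

- $CK^2$ in all cases;
- $C\sum_{p\in a}\rho(p)\le CK$ if $b_1\ne a$;
- $C\sum_{p\in a}\rho(p)^2+C\sum_{q\in b_1}\rho(q)^2\le C\log K$ if $a,b_1,b_2$ are distinct.

Using the symmetry between $b_1$ and $b_2$, we obtain, for $\alpha=\alpha^{(k)}$,
$$K^{-1}\sum_{p\in a}EM_p'^2\le C\Big[K\alpha_{aa}^2+\sum_b\alpha_{ab}^2+\frac{\log K}K\Big(\sum_b\alpha_{ab}\Big)^2\Big].$$
For $k=1$ and $K\ge4$, both $\alpha_{ab}$ and $\alpha_{ab}^2$ are at most $\omega_{ab}$. For $k=0$ and $K\ge|z|$, we have $\alpha_{ab}\le e^{16}$. ∎

### A.2 Proof of Lemma 5

Let $F_K$ be the affine interpolation of $F(s,X_s)$ on the $K$-grid. At the beads, the field equals $F_2+\sum_{4\le K\le r_j}(F_K-F_{K/2})$.

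The increments of $X$ between neighbouring nodes of the $K$-grid in segment $a$ are at most $K^{-1}(1+|z_a|)\Xi$. Thus, on a segment $p\in a$, the term of index $K$ is bounded by $CK^{-1}c_ae^{3|z_a|}\Xi$. By (15), its squared norm in the definition of size is at most
$$CK^{-1}\cdot K^2\cdot K^{-2}\sum_ac_a^2M_a^2 .$$
The square roots are summable over powers of two. ∎

### A.3 Proof of Lemma 6

Let $\varpi(s,t)$ be the density of $X_s-X_t$ at zero, and put
$$\Delta(s,t)=\min(|s-t|,1)\,d(s,t)^{-3/2}.$$
By the formulas for $d$, on any square $a\times b$ the function $\Delta$ is bounded by a fixed integrable function of the fractional parts of $s$ and $t$. The $\delta$-version of (14) gives $\varpi\le C\omega_{ab}d^{-3/2}$. This proves the bound on $Q(J)$.

**A convergence criterion.** Both error terms in the lemma are sums of integrals over squares formed by a segment $a\in\mathcal A$ and a segment $b$. Suppose that:

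- the integrand is at most $CL^2M_a^6e^{-2R_{ab}}\Delta(s,t)$;
- the integral is $o(L^2)$ as $K\to\infty$, uniformly for bounded $M_a$ and $R_{ab}$.

By (3), the segments with $R_{ab}>R$ contribute at most $CL^2M_a^7e^{-R}$, and there are at most $e^RM_a$ others. The sum over $b$ is therefore at most $L^2\varepsilon_K(M_a)$, with $\varepsilon_K$ as in the statement. For the first condition we will use
$$\alpha^{(8)}_{ab}\max(M_a,M_b)^2\le M_a^6e^{-2R_{ab}},\tag{16}$$
which follows from (3). All limits below are taken for fixed nonzero fractional parts with $s\ne t$. They are uniform for bounded $M_a$ and $R_{ab}$.

**Part 1.** Let $p,q$ be the nodes of the $K$-grid just left of $s,t$. Then
$$D_K(J)=\iint K^3E[\omega'_{pq}M_p'^2]\,|J_p-J_q|^2\,ds\,dt .$$
Since $\sqrt d$ satisfies the triangle inequality and $d(s,t)\le|s-t|$, we have
$$K^3g(p,q)\min(|p-q|,1)\le C\Delta(s,t).$$
The required domination follows from (13), (14) and (16).

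Expand $M_p'^2=\sum_{q_1,q_2}\omega'_{pq_1}\omega'_{pq_2}$. By (13), the terms in which $q_1$ or $q_2$ lies outside $a\cup b$ gain a factor $\rho(p)+\rho(q)$, which tends to zero.

For the other terms, repeat the proof of (14) with $k=0$, but keep the factor $e^{-K|X_p-X_q|}$. The variable $\Xi$ now involves only normalized increments over segments of the $K$-grid. The Cameron–Martin shifts are therefore $O(1/K)$. These terms contribute at most
$$(C+o(1))\,K^3Ee^{-K|X_p-X_q|}\le C\varpi(s,t)+o(1)$$
to $K^3E[\omega'_{pq}M_p'^2]$, with $C$ an absolute constant.

Finally, $|J_p-J_q|^2=|J_s-J_t|^2+O(L^2K^{-2})$. Apply dominated convergence to the positive part of the difference between the integrand and $C\varpi|J_s-J_t|^2$. The criterion then gives part 1.

**Part 2.** Work at the level of the $K$-grid, and call its segments $a,b$. For $s\in a$ and $t\in b$,
$$|G_K(s)-G_K(t)|\le C\big(|\Omega_a||\xi_a|+|\Omega_b||\xi_b|\big)\min(|s-t|,1).$$
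The $\delta$-version of (14) gives $E[\delta(X_s-X_t)|\xi_a|^2]\le C\omega_{ab}d^{-3/2}$. Hence $Q'(G_K)\le C\sum_a|\Omega_a|^2M_a$. By Cauchy–Schwarz,
$$|\Omega_a|^2\le CM_a\sum_b\omega_{ab}|\lambda_a-\lambda_b|^2 .$$
Now use (6).

**Part 3.** By symmetry in $s$ and $t$,
$$Q(J,G_K)=2\iint(J_s-J_t)\cdot E[\delta(X_s-X_t)G_K(s)],$$
$$Q(J,\lambda v)=2\iint(J_s-J_t)\cdot v\,(\lambda_s-\lambda_t)_+\,\varpi(s,t).$$
Let $s\in a$ and $t\in b$, and let $p$ be the node just left of $s$. We have
$$|\varphi(y'_q-y'_p)|\le Ce^{|z_a|/K}\,\Xi\,e^{-K|X_q-X_s|}.$$
The summand $q\in b'$ of $\Omega_p$ therefore contributes at most
$$CL\,\alpha^{(8)}_{ab}\alpha^{(1)}_{ab'}\,d(s,t)^{-3/2}\big(g(q,s)+g(q,t)\big)$$
to $E[\delta(X_s-X_t)G_K(s)]$. Summing over $q$ and using (16) gives the required domination.

The same bound shows that the nodes farther than $R/K^2$ from both $s$ and $t$ contribute $L\,(O(R^{-1/2})+o(1))$. For nodes within $R/K^2$ of $s$, the coefficient $(\lambda_p-\lambda_q)_+$ is $o(L)$. It remains to treat the nodes within $R/K^2$ of $t$. For these, the coefficient is $(\lambda_s-\lambda_t)_++o(L)$.

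Given $X_s=X_t$, we have
$$Y:=y'_q-y'_p=K(X_q-X_t)+K(X_s-X_p).$$
The means and covariances of $(Y,\xi_p)$ differ by $O(1/K)$ from those of free, independent Brownian increments near $s$ and $t$. Indeed, the covariances of these variables with $X_s-X_t$ are $O(1/K)$, while $d(s,t)$ is fixed.

Let $\sigma,\sigma'$ be the fractional parts of $K^2s,K^2t$. Put $w=2\min(\sigma,1-\sigma)$ and $l=K^2q-\lfloor K^2t\rfloor$. For free increments, each coordinate of $Y$ has variance $V_l=\sigma+|l-\sigma'|$, and $E[\xi_p\mid Y]=wY/(4V_l)$. Since $(Y\times v)\times Y=|Y|^2v-(Y\cdot v)Y$, isotropy gives
$$w\,E[(\varphi(Y)\times v)\times\xi_p]=\frac{w^2}{6V_l}E\big[|Y|^2e^{-|Y|^2}\big]\,v=\frac{w^2}2(1+2V_l)^{-5/2}\,v .$$
Letting $K\to\infty$ and then $R\to\infty$, we find
$$E[\delta(X_s-X_t)G_K(s)]=\varpi(s,t)(\lambda_s-\lambda_t)_+\,\Theta(\sigma,\sigma')\,v+o(L),$$
where $\Theta=\frac{w^2}{2}\sum_{l\in\mathbb Z}(1+2V_l)^{-5/2}$ is bounded.

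Set $c_*=\int_{[0,1]^2}\Theta>0$. The functions $L^{-2}(J_s-J_t)(\lambda_s-\lambda_t)_+\varpi(s,t)$ are equicontinuous away from the diagonal and the edges of the square. The rapidly oscillating periodic factor $\Theta$ can thus be replaced by its mean $c_*$, with error $o(L^2)$. The criterion gives part 3. ∎

### A.4 Proof of Lemma 8

We use the Bogovskii operator $\mathcal B$ of the ball $\mathbb B$ [6, Section III.3]. It is a linear integral operator with kernel bounded by $C|x-y|^{-2}$. It maps $L^k(\mathbb B)$ boundedly into $W_0^{1,k}(\mathbb B)$ for $1<k<\infty$. It satisfies $\operatorname{div}\mathcal B\phi=\phi$ whenever $\int\phi=0$.

**Construction.** Let $\Gamma=\|V\|_{C^1}$ and $\epsilon=K'^{-9/10}$. Let $\mathcal P$ be the set of positions of nodes of the $K'$-grid that lie within distance one of $\mathbb B$. Let $\Pi_l$ be the projection that deletes the $l$-th coordinate. Define
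$$\zeta_l(x)=\min\big(1,(2-\operatorname{dist}(\Pi_lx,\Pi_l\mathcal P)/\epsilon)_+\big),\qquad\tilde V=(\zeta_1V_1,\zeta_2V_2,\zeta_3V_3).$$
Since $\zeta_l$ does not depend on $x_l$, the function $\phi=\operatorname{div}\tilde V=\sum_l\zeta_l\partial_lV_l$ is bounded by $3\Gamma$. Set
$$W=\mathcal B\phi,\qquad u=\tilde V-W.$$
Then $u$ is divergence-free. By Morrey's inequality,
$$\|W\|_{C^{9/10}}\le C\Gamma\,|\{\phi\ne0\}|^{1/30}\le C\Gamma .$$
For fixed $K'$, this gives the stated bounds on $u$.

A planar Brownian path has zero area [11, Theorem 2.24], and so does a planar bridge. The expected area of the closed $2\epsilon$-neighbourhood of a projected bridge therefore decreases to zero. It is upper semicontinuous in the endpoint, so by Dini's theorem the convergence is uniform for bounded $z_b$. By (8), distant segments contribute a uniformly small amount. Hence
$$E\|W\|_\infty^4\to0\quad\text{uniformly as }K'\to\infty.\tag{17}$$

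**The term $V-\tilde V$.** It vanishes outside $\mathbb B$, and within distance $\epsilon$ of every node of the $K'$-grid. Lemma 5 applies at the level of that grid with
$$c_p=C\Gamma\exp\big(-K'\epsilon-K'\operatorname{dist}(X_p,\mathbb B)\big).$$
By (8) and Lemma 4, the size is at most $CK'^{1/2}\exp(-K'^{1/10})$, which tends to zero.

**Fluctuations of $W$.** Fix a grid $K_1\ge K$ and put $r=1/K_1$. For a node $p$ of this grid, let $\bar W_p$ be the conditional expectation of $W(X_p)$ given the grid. We claim that
$$E|W(X_p)-\bar W_p|^2\le Cr^{23/20},\tag{18}$$
uniformly in $K'$.

The left side is zero if $K_1\ge K'$. Otherwise, apply the Efron–Stein inequality to the conditionally independent bridges of the $K_1$-grid. Resampling the bridge $q\in b$ has no effect unless its old or new version comes within distance one of $\mathbb B$. In that case, it changes $\phi$ only inside three cylinders through $X_q$.

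Their radius $\vartheta$ can be taken to be $2r^{9/10}$ plus the largest distance of either version from $X_q$. Every $L^k$ norm of $\vartheta$ is at most $C_kr^{9/10}(1+|z_b|)$. Put $\ell_l=|\Pi_l(X_p-X_q)|$. Integrating the kernel of $\mathcal B$ over the cylinders bounds the squared change of $W(X_p)$ by
$$C\Gamma^2\sum_l\frac{\vartheta^4}{(\vartheta+\ell_l)^2}\le C\Gamma^2\vartheta^{7/2}\sum_l(r+\ell_l)^{-3/2}.$$
The $L^{6/5}$ norm of $(r+\ell_l)^{-3/2}$ is at most $C(r^2+d(p,q))^{-3/4}$. The sum of these norms over $q\in b$ is at most $Cr^{-2}$. By Hölder's inequality and (8), the total is at most $Cr^{63/20-2}$. This proves (18).

**The term $W$.** Interpolate the values $\bar W_p$ affinely on each grid, and telescope from the $K$-grid to the beads. Let $Z$ be a nodal value, in segment $b$, of the difference between the interpolations on the $2K_1$-grid and the $K_1$-grid. By (18) and the Hölder continuity of $W$,
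$$E|Z|^2\le Cr^{23/20}(1+|z_b|)^2 .$$
Also $|Z|\le C\Gamma$, and $Z=0$ unless the path on segment $b$ meets $\mathbb B$. For an adjacent segment $p$ of the finer grid, Hölder's inequality, Lemma 4 and (8) give
$$E[|Z|^2M_p'^2]\le Cr^{11/10}e^{-cR_b^2}.$$
The squared norm of this term of the decomposition is thus at most $Cr\cdot r^{-2}\cdot r^{11/10}=Cr^{1/10}$, uniformly in $K'$.

By (17), the norm of each fixed term, including the first, tends to zero uniformly as $K'\to\infty$. By dominated convergence, the sum of the suprema of these norms tends to zero. For large $K'$, the field $(V-u)\circ X$ therefore has size at most $\eta'$.

All values interpolated above vanish at nodes whose positions lie outside $\mathbb B$. This gives the last assertion of the lemma. ∎
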